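\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Flip}{\mbox{\rm FLIP}}
\newcommand{\Ever}{\mbox{\rm EVER-FLIP}}
\newcommand{\Quench}{\mbox{\sc Quench}}

\title{$\Flip$: Zero-temperature Ising dynamics in the plane is $\Ptime$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Every site of a square grid carries a spin that points up or down.
  The sites are visited one at a time, and the visited spin joins the
  majority of its four neighbors. If these are split two against two,
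  a coin decides. This is the Glauber dynamics of the Ising ferromagnet
  at zero temperature.

  If we are told the initial spins, the visits and the coins, how hard
  is it to predict whether a particular spin will flip?

  Moore showed in 1997 that the dynamics is $\Ptime$-complete to predict
  in three or more dimensions, and left the plane open. We prove that
  the planar problem is $\Ptime$-complete. This holds for every order of
  sweeping the grid, and even if the coins follow one fixed pattern,
  periodic in space and time. For the same pattern, the question whether
  a spin ever flips is $\PSPACE$-complete on finite tori and undecidable
  on the infinite grid. The special case in which all ties are broken in
  the same direction remains open.
\end{abstract}

\section{Introduction}
Let $\Lambda$ be the square lattice $\Z^2$, or a torus obtained from it
with both side lengths at least $3$. A \emph{configuration} is a
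function $\sigma:\Lambda\rightarrow\{0,1\}$, and $\sigma(v)$ is the
\emph{spin} at site $v$. We write $s_\sigma(v)$ for the number of
neighbors of $v$ that have spin $1$. The following procedure visits the
sites $v_1,\ldots,v_T$ and uses the coins $c_1,\ldots,c_T\in\{0,1\}$ to
break ties. With uniformly random sites and coins, it is the
zero-temperature Glauber (or heat-bath) dynamics.\medskip

\begin{algorithmic}
\Procedure{Quench}{$\sigma,(v_1,c_1),\ldots,(v_T,c_T)$}
\For{$t:=1,\ldots,T$}
\If{$s_\sigma(v_t)+c_t\geq 3$} \Comment{$c_t$ matters only if $s_\sigma(v_t)=2$}
\State{$\sigma(v_t):=1$}
\Else
\State{$\sigma(v_t):=0$}
\EndIf
\EndFor
\EndProcedure
\end{algorithmic}

\begin{definition}
  An instance of $\Flip$ consists of a configuration on a torus, a list
  of visits and coins, and a site $w$. The question is whether the spin
  at $w$ changes during $\Quench$.
\end{definition}

Making the random choices part of the input is the usual way of asking
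whether a stochastic process can be simulated quickly in
parallel~\cite{MG}. It would allow a reduction to hide a whole circuit
in the coins. We will not need this freedom, and to say so precisely, we
define a version with prescribed coins.

A \emph{bias} is a function $b:\Lambda\rightarrow\{0,1\}$ that provides
the coin for each site. Physically, it is the sign pattern of an
arbitrarily weak external field. A \emph{clock} is a sequence
$\beta=(b_1,b_2,\ldots)$ of biases on $\Z^2$ such that $b_t(x,y)$ is
periodic in each of $t$, $x$ and $y$. A clock also applies to every
torus whose side lengths are multiples of its spatial periods.

\begin{definition}
  Fix a clock $\beta$. We are given a configuration on such a torus, an
  ordering of the sites, and a site $w$. The torus is swept over and
  over in the given order, with bias $b_t$ in the $t$-th sweep.
  $\Ever_\beta$ asks whether the spin at $w$ changes at some point.
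  $\Flip_\beta$ asks whether it changes within a number of sweeps that
  is given in unary.
\end{definition}

\begin{theorem}\label{thm:upper}
  For every clock $\beta$, the problems $\Flip$ and $\Flip_\beta$ are in
  $\Ptime$, and $\Ever_\beta$ is in $\PSPACE$.
\end{theorem}

\begin{proof}
  The first two problems are solved by running the dynamics. For the
  third, let $N$ be the number of sites and $p$ the temporal period of
  $\beta$. After $t$ sweeps, the future is determined by the
  configuration and $t\bmod p$. It is therefore enough to simulate
  $p2^N$ sweeps, which takes polynomial space.
\end{proof}

On a one-dimensional lattice, each visit computes the AND or the OR of
two neighbors. A run is then a planar monotone circuit, and such
circuits can be evaluated in $\NC$~\cite{DK,Yang}. In dimension three
and higher, Moore~\cite{Moore} obtained $\Ptime$-completeness by
embedding arbitrary monotone circuits. His wires cross in the third
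dimension, so the argument does not apply to the plane.

The planar hardness results that we know of concern \emph{synchronous}
majority rules, where neighboring sites are updated at the same moment.
Goles and Montealegre~\cite{GM} treated general planar graphs, letting
signals take turns at a crossing. Concha-Vega et al.~\cite{CGMR} treated
the grid with a tie rule that varies from site to site. Recently,
Montealegre and R\'{\i}os-Wilson~\cite{MR} proved $\Ptime$-completeness
for the synchronous rule on the grid in which a tied spin keeps its
value, and they ask about sequential updates and biased ties. On general
graphs, majority dynamics with block-sequential updates is
$\PSPACE$-complete~\cite{GMST}.

Our construction has no crossings. It stores bits in small registers and
moves them along a common track, under the control of the bias. Driving
domain walls by a clocked field is a familiar idea in magnetic
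logic~\cite{All}; here, the track itself has to be made of spins that
obey the dynamics. Section~\ref{sec:order} removes the dependence on the
order of the visits, and Section~\ref{sec:machine} builds the registers.
Section~\ref{sec:hard} derives the hardness results, and
Section~\ref{sec:static} discusses biases that do not change over time.

\section{The order of the visits does not matter}\label{sec:order}
In general, the outcome of a sweep depends on its order. We avoid this
by changing the bias in only one direction at a time, and letting the
spins come to rest before the next change.

\begin{definition}
  For a bias $b$ and a configuration $\sigma$, let $\Phi_b(\sigma)$ be
  the configuration that has spin $1$ exactly at the sites $v$ with
  $s_\sigma(v)+b(v)\geq 3$. We call $\sigma$ \emph{stable} for $b$ if
  $\Phi_b(\sigma)=\sigma$. To \emph{update} a set of sites means to
  replace $\sigma$ by $\Phi_b(\sigma)$ on that set. A \emph{sweep} is a
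  finite sequence of updates whose sets cover $\Lambda$.
\end{definition}

This includes visiting the sites of a torus one by one, in any order and
with repetitions. It also includes checkerboard and synchronous updates.
We compare configurations and biases componentwise. Then
$\Phi_b(\sigma)$ is monotone in both $b$ and $\sigma$.

The next lemma is the no-passing property of driven
ferromagnets~\cite{Mid,Seth}, together with a bound on the time.

\begin{lemma}\label{lem:order}
  Let $\sigma$ be stable for $b$, and let $b'\geq b$ or $b'\leq b$.
  Suppose that $\tau=\Phi_{b'}^k(\sigma)$ is stable for $b'$. Then any
  $k$ sweeps with bias $b'$ turn $\sigma$ into $\tau$, and no spin
  changes twice on the way.
\end{lemma}

\begin{proof}
  By the symmetry between $0$ and $1$, we may assume $b'\geq b$. Write
  $\Phi=\Phi_{b'}$. We have $\sigma=\Phi_b(\sigma)\leq\Phi(\sigma)$, and
  hence $\sigma\leq\tau$. We claim that every configuration $\rho$ that
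  occurs during the sweeps satisfies
  \begin{equation}\label{eq:invariant}
    \rho\leq\Phi(\rho) \quad\mbox{and}\quad \rho\leq\tau.
  \end{equation}
  Indeed, if $\rho$ satisfies \eqref{eq:invariant} and an update turns
  it into $\rho'$, then $\rho\leq\rho'\leq\Phi(\rho)$. Monotonicity
  yields $\rho'\leq\Phi(\rho')$ and $\rho'\leq\Phi(\tau)=\tau$. In
  particular, spins never decrease.

  In a sweep that starts from $\rho$, every site is updated in some
  configuration that is at least $\rho$. The sweep therefore ends in a
  configuration that is at least $\Phi(\rho)$. After $k$ sweeps, we have
  at least $\Phi^k(\sigma)=\tau$, and \eqref{eq:invariant} gives equality.
\end{proof}

A \emph{phase} consists of a change of the bias in one direction,
followed by five sweeps. All our phases will satisfy the hypothesis of
Lemma~\ref{lem:order} with $k=5$. To find their effect, we only have to
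follow five \emph{steps}, meaning applications of $\Phi_{b'}$.

\section{Ten rows of spins can compute}\label{sec:machine}
We fill ten consecutive rows with copies of the tile in
Figure~\ref{fig:tile}, numbered from left to right, and repeat this strip
vertically. On a torus, the number of tiles in a strip is even.

\begin{figure}[htb]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|cccccc|}
\hline
1 & 1 & 1 & 1 & 1 & 1\\
1 & 1 & 1 & 1 & 1 & 1\\
0 & 1 & 1 & \mathbf{M} & 0 & 0\\
0 & 1 & 1 & \mathbf{M} & 0 & 0\\
0 & 0 & 0 & \mathbf{K} & 0 & 0\\
c & 0 & 0 & \mathbf{T} & 1 & 1\\
c & 0 & 0 & \mathbf{T} & 1 & 1\\
\mathbf{L} & \mathbf{T} & \mathbf{T} & \mathbf{T} & \mathbf{T} & \mathbf{T}\\
c & 1 & 1 & 1 & 0 & 0\\
c & 1 & 1 & 1 & 0 & 0\\
\hline
\end{array}
\]
\caption{Tile number $i$, where $c=i\bmod 2$. The entries $0$, $1$ and
  $c$ are the spins of the walls. The letters mark the registers $T_i$
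  and $M_i$ and the links $L_i$ and $K_i$.}\label{fig:tile}
\end{figure}

The sites marked $0$, $1$ or $c$ are \emph{walls}. The bias at a wall
will always be equal to its spin in the figure.

\begin{observation}\label{obs:walls}
  The spin of a wall never changes.
\end{observation}

\begin{proof}
  Every wall lies in a $2\times2$ square of walls with equal spins; in
  the first column, this square may reach into the previous tile. So two
  of its neighbors agree with it, and a tie is broken in its favor.
\end{proof}

The remaining sites form the \emph{registers} $T_i$ and $M_i$ and the
\emph{links} $L_i$ and $K_i$. Link $L_i$ joins $T_{i-1}$ to $T_i$, and
link $K_i$ joins $T_i$ to $M_i$. Each link lies between two walls of the
same spin, which we call its \emph{type}. Thus $K_i$ has type $0$, and
$L_i$ has type $i\bmod2$.

Register $T_i$ consists of a \emph{junction} and three \emph{arms} of
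two sites each. The junction has one wall neighbor, of spin $1$. Every
other register site is \emph{plain}: it lies between a wall of spin $0$
and a wall of spin $1$. If $p,q$ (and $r$, for a junction) are the spins
of the other neighbors, an update gives the following spin.
\begin{equation}\label{eq:rules}
\begin{array}{l|cc}
 & \mbox{bias } 0 & \mbox{bias } 1\\ \hline
\mbox{plain site} & p\wedge q & p\vee q\\
\mbox{junction} & \mathrm{majority}(p,q,r) & p\vee q\vee r\\
\mbox{link of type } 0 & 0 & p\wedge q\\
\mbox{link of type } 1 & p\vee q & 1
\end{array}
\end{equation}

A link is \emph{closed} if its bias equals its type, and \emph{open}
otherwise. By \eqref{eq:rules}, a closed link takes its type as its
spin, whatever the registers do.

The \emph{low ports} of a register are the adjacent links of type $0$;
there are two for $T_i$ and one for $M_i$. The \emph{high port} of $T_i$
is its one adjacent link of type $1$, and the high port of $M_i$ is the
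wall above it. The register site next to the high port is the
\emph{tip}.

\begin{definition}
  Under the \emph{resting bias}, all links are closed, all tips have
  bias $0$, and all other register sites have bias $1$. A register
  \emph{holds} $y$ if all its sites have spin $y$. A configuration is
  \emph{coded} if the walls are as in Figure~\ref{fig:tile}, the spin of
  every link is its type, and every register holds $0$ or $1$.
\end{definition}

\begin{observation}\label{obs:hold}
  Suppose that a register has the resting bias and holds $y$. None of
  its spins changes as long as its low ports have spin at most $y$ and
  its high port has spin at least $y$. In particular, coded
  configurations are stable for the resting bias.
\end{observation}

\begin{proof}
  By \eqref{eq:rules}, the tip takes the AND of $y$ and the high port.
  Every other site takes the OR of $y$ and of spins that are at most $y$.
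\end{proof}

We use four kinds of \emph{instructions} on registers $R$ and $S$:
\begin{itemize}
\item $R:=0$ and $R:=1$;
\item $R:=R\wedge S$, if $R$ and $S$ are joined by a link of type $0$;
\item $R:=R\vee S$, if $R$ and $S$ are joined by a link of type $1$.
\end{itemize}

\begin{lemma}\label{lem:instruction}
  For every instruction, there is a sequence of at most four phases,
  leading from the resting bias back to the resting bias, that executes
  the instruction on every coded configuration. Only the spins and
  biases of $R$ and of the joining link (if any) are affected. That link
  flips during the instruction if and only if the new value of $R$
  differs from its type.
\end{lemma}

\begin{proof}
  Let $y$ be the old value of $R$ and $z$ the intended new one. If the
  instruction involves a register $S$, the first phase opens the joining
  link. By \eqref{eq:rules}, the link takes spin $z$ in one step.
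  Observation~\ref{obs:hold} applies to both $R$ and $S$, so the
  configuration is then stable. The next two phases depend on the
  instruction.

  \emph{Instructions $R:=1$ and $R:=R\vee S$.} The high port of $R$ now
  has spin $z\geq y$, and the low ports are closed. We raise the bias of
  the tip, so that all sites of $R$ compute an OR. If $z=y$, nothing
  changes. Otherwise, $y=0$ and $z=1$, and spin $1$ spreads from the tip
  over all of $R$ within five steps. The high port keeps spin $1$. In
  both cases, $R$ holds $z$. We then restore the resting bias on $R$,
  which changes no spin by Observation~\ref{obs:hold}.

  \emph{Instructions $R:=0$ and $R:=R\wedge S$.} The open port of $R$,
  if there is one, is a low port of spin $z\leq y$. The other low ports
  have spin $0$, and the high port has spin $1$. In one phase we lower
  the bias to $0$ on all of $R$, and in the next one we restore the
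  resting bias on $R$. There are three cases.
  \begin{itemize}
  \item[(i)] If $y=z=0$, nothing changes in either phase.
  \item[(ii)] If $y=1$ and $z=0$, all low ports have spin $0$ and keep
    it. If $R=M_i$, both sites turn to $0$ within two steps. If $R=T_i$,
    the two arms at the low ports turn to $0$ within two steps. The
    junction follows in the third step, and the last arm in the fourth
    and fifth. Now $R$ holds $0$, and the second phase changes nothing.
  \item[(iii)] If $y=z=1$, there is an open low port, of spin $1$. If
    $R=M_i$, nothing changes. If $R=T_i$, the arm at the closed low port
    turns to $0$ within two steps. The junction still has two arms of
    spin $1$, so this configuration is stable. In the second phase, spin
    $1$ returns from the junction along the emptied arm within two steps.
  \end{itemize}

  For all four instructions, $R$ now holds $z$. No port has changed its
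  spin during these two phases, so the rest of the lattice is
  unaffected. The last phase closes the open link, if there is one. Its
  spin returns to its type in one step, and the configuration is coded.
  Every phase has started from a stable configuration, changed the bias
  in one direction, and reached a stable configuration within five
  steps. Hence Lemma~\ref{lem:order} applies to each of them.
\end{proof}

We can \emph{copy} $S$ to $R$ across any link: by $R:=1$, $R:=R\wedge S$
for type $0$, and by $R:=0$, $R:=R\vee S$ for type $1$. We call the
registers $M_i$ with even $i$ the \emph{variables}.

\begin{lemma}\label{lem:gate}
  Let $M_i,M_j,M_k$ be variables with $i<j$. Each of the assignments
  $M_k:=M_i\vee M_j$ and $M_k:=M_i\wedge M_j$ can be performed by
  instructions that change no other variable and involve only the tiles
  from $\min(i,k)$ to $\max(j,k)$. Likewise, $M_k:=M_i$ can be performed
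  within the tiles between $i$ and $k$.
\end{lemma}

\begin{proof}
  Since $i$ and $j$ are even, $j\geq i+2$. The links $L_{i+1}$ and
  $L_{i+2}$ have types $1$ and $0$. Let $h=i+1$ for the OR and $h=i+2$
  for the AND. Copy $M_i$ to $T_i$ and on to $T_{h-1}$. Then copy $M_j$
  to $T_j$ and leftwards to $T_h$. One instruction across $L_h$ puts the
  desired value into $T_h$. From there, copy it to $T_k$ and into $M_k$.
  The assignment $M_k:=M_i$ needs only copies.
\end{proof}

\section{$\Flip$ is $\Ptime$-complete}\label{sec:hard}
Lemma~\ref{lem:gate} already lets us evaluate monotone circuits, with
coins that depend on the circuit. To get by with a single clock, we run
the same short program everywhere along the strip.

A one-dimensional \emph{cellular automaton} has a finite set $Q$ of
states and a rule $f:Q^3\rightarrow Q$. In each generation, the state
$a_j$ of every cell $j$ is replaced with $f(a_{j-1},a_j,a_{j+1})$. We
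represent cell $j$ by a \emph{block} of $4|Q|+2$ consecutive tiles. Its
$2|Q|+1$ variables are named $x^j_q$ and $y^j_q$ for $q\in Q$, and
$z^j$. A coded configuration \emph{represents} the states $(a_j)$ in a
strip if $x^j_q$ holds $1$ exactly for $q=a_j$. The cells form a line if
$\Lambda=\Z^2$. On a torus, they form a ring whose length we take to be
a multiple of $3$.

\begin{lemma}\label{lem:automaton}
  For every cellular automaton, there is a clock with the following
  properties, regardless of how the sweeps are carried out.
  \begin{itemize}
  \item[(i)] One temporal period turns a coded configuration that
    represents a generation into one that represents the next generation.
  \item[(ii)] Let $w$ be the link next to the variable $x^0_q$, and let
    $n\geq1$. If we start by representing generation $0$, the spin at
    $w$ changes during the first $n$ periods if and only if cell $0$ has
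    state $q$ in one of the generations $0,\ldots,n$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The program for block $j$ first sets all $y^j_q$ to $0$. Then, for
  each triple $(p,q,r)\in Q^3$, it executes
  \[
    z^j := x^{j-1}_p\wedge x^j_q,\qquad
    z^j := z^j\wedge x^{j+1}_r,\qquad
    y^j_{f(p,q,r)} := y^j_{f(p,q,r)}\vee z^j.
  \]
  Afterwards, $y^j_q$ holds $1$ exactly if $q$ is the next state of cell
  $j$. By Lemma~\ref{lem:gate}, this is a fixed list of instructions
  within the blocks $j-1,j,j+1$, and the only variables that it changes
  are $z^j$ and the $y^j_q$.

  We run this program in lockstep for all $j\equiv0\pmod3$. Blocks have
  an even number of tiles, so simultaneous phases are translates of each
  other, and they change the bias in the same direction. They take place
  in disjoint triples of blocks. The links between these triples stay
  closed, so the proof of Lemma~\ref{lem:instruction} applies to each
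  triple separately. We do the same for $j\equiv1$ and then for
  $j\equiv2\pmod3$. Finally, all blocks in lockstep execute
  $x^j_q:=y^j_q$ for each $q$. This proves (i) for the sequence of biases
  that repeats these phases forever, in all strips. The sequence is a
  clock: its spatial periods are three blocks and ten rows.

  The link $w$ has type $0$. It is opened only to copy a value into or
  out of $x^0_q$, and by Lemma~\ref{lem:instruction}, it flips exactly if
  the copied value is $1$. In every period, the old value of $x^0_q$ is
  copied out and the new one is copied in. This proves (ii).
\end{proof}

We now choose the automaton. Fix a universal Turing machine $U$ with one
tape, infinite to the right, that simulates every one-tape machine with
polynomial overhead in time and space. We arrange that $U$ accepts by
returning to cell $0$, writing a blank, and entering a special state. As
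usual, $U$ is a cellular automaton in which each cell records its tape
symbol and, if the head is there, the state of $U$; halting
configurations are left unchanged. Then $U$ accepts if and only if cell
$0$ enters a certain state $q^*$. Let $\beta^*$ be the clock that
Lemma~\ref{lem:automaton} provides for this automaton, and let $w^*$ be
the link next to $x^0_{q^*}$.

\begin{theorem}\label{thm:p}
  $\Flip$ and $\Flip_{\beta^*}$ are $\Ptime$-complete under logspace
  reductions, even on tori of height $10$. The reduction produces
  instances whose answer is the same for every way of carrying out the
  sweeps.
\end{theorem}

\begin{proof}
  Membership is Theorem~\ref{thm:upper}. For hardness, fix a language in
  $\Ptime$ and a one-tape machine that decides it in polynomial time.
  Given a word $u$, let $n$ be a polynomial bound on the length of the
  input of $U$ (the machine and $u$) and on the running time of $U$ on
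  this input. Take the torus of height $10$ with $3n$ blocks, and on it
  a coded configuration that represents the initial tape of $U$, padded
  with blanks. All registers other than the $x^j_q$ hold $0$. The head
  never gets around the ring, so the automaton follows the computation
  of $U$. By Lemma~\ref{lem:automaton}, the spin at $w^*$ changes within
  $n$ periods of $\beta^*$ if and only if $u$ is accepted.

  The configuration arises from the tape by replacing each cell with a
  fixed pattern, and $n$ periods are $O(n)$ sweeps. So this instance of
  $\Flip_{\beta^*}$, with the row-by-row order, say, can be written in
  logarithmic space. Listing the visits together with their biases gives
  an equivalent instance of $\Flip$.
\end{proof}

\begin{theorem}\label{thm:pspace}
  $\Ever_{\beta^*}$ is $\PSPACE$-complete, even on tori of height $10$.
  On $\Z^2$ with clock $\beta^*$ and any sequence of sweeps, it is
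  undecidable whether a given spin ever changes, even for initial
  configurations that differ from one fixed doubly periodic
  configuration at finitely many sites.
\end{theorem}

\begin{proof}
  For a language in $\PSPACE$, use the previous reduction with a
  polynomial bound $n$ on the space of $U$, and drop the bound on the
  number of sweeps. Membership is again Theorem~\ref{thm:upper}.

  On $\Z^2$, take the doubly periodic configuration in which every strip
  represents a blank tape without a head, and all other registers hold
  $0$. Writing an input and the head into one strip changes finitely
  many spins. By Lemma~\ref{lem:automaton}, the spin at $w^*$ in this
  strip changes at some point if and only if $U$ accepts the input.
\end{proof}

The reduction in Theorem~\ref{thm:p} also works with random visits. Let
each of the $N$ sites be visited at the times of an independent Poisson
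process of rate $1$. If $m$ sweeps are needed, apply each of the biases
$b_1,\ldots,b_m$ for time $\ln(Nm/\varepsilon)$. A given site is missed
in a given interval with probability $\varepsilon/(Nm)$. So with
probability at least $1-\varepsilon$, all $m$ intervals are sweeps, and
the spin at $w^*$ gives the correct answer.

\section{Can the bias be constant?}\label{sec:static}
The clock $\beta^*$ varies in both space and time. For
$\PSPACE$-hardness, variation in time is necessary unless
$\Ptime=\PSPACE$. This follows from the standard energy argument for
symmetric threshold networks~\cite{Hop}.

\begin{observation}\label{obs:static}
  On a torus with $N$ sites and a fixed bias $b$, any sequence of
  single-site updates flips at most $5N$ spins in total. Hence
  $\Ever_\beta$ is in $\Ptime$ if $\beta$ is constant in time.
\end{observation}

\begin{proof}
  Consider twice the number of edges whose endpoints disagree, plus the
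  number of sites $v$ with $\sigma(v)\neq b(v)$. This is an integer
  between $0$ and $5N$. A flip at a tie lowers it by $1$. Any other flip
  lowers the first term by at least $4$ and raises the second by at most
  $1$. A sweep without a flip leaves a stable configuration, so $5N$
  sweeps decide the problem.
\end{proof}

Observation~\ref{obs:static} does not exclude $\Ptime$-hardness for a
constant bias, but our construction does not establish it. Opening and
closing a link resolves the same tie first one way and then the other.
If all coins are $1$, a site with two neighbors of spin $1$ cannot
return to $0$, and a link of type $0$ cannot be closed after it has
passed on a $1$.

\section{Conclusion}
With the visits and coins given, zero-temperature Glauber dynamics can
be predicted in $\NC$ on the line, and it is $\Ptime$-complete from
dimension two on. Unless $\Ptime=\NC$, planar runs cannot in general be
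simulated in polylogarithmic time with polynomially many processors, not
even in a strip of ten rows.

We have not settled the planar rule in which all ties are broken in the
same direction, which both Moore~\cite{Moore} and Montealegre and
R\'{\i}os-Wilson~\cite{MR} consider. Our results are also about the
worst case over the coins. Independent fair coins erode the corners of
the walls, and we do not know whether a typical run can be simulated
quickly in parallel.

\end{document}
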